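\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\rx}{\mathbf{x}}
\newcommand{\ry}{\mathbf{y}}
\newcommand{\rz}{\mathbf{z}}
\newcommand{\ra}{\mathbf{a}}
\newcommand{\rc}{\mathbf{c}}
\newcommand{\ru}{\mathbf{u}}
\newcommand{\rv}{\mathbf{v}}
\newcommand{\rw}{\mathbf{w}}
\newcommand{\rnu}{\boldsymbol{\nu}}
\newcommand{\rxi}{\boldsymbol{\xi}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\title{\LARGE \bf Minimum Rate for Zero-Delay Streaming over Burst Erasure Channels: The Rate-Recovery Function of Gaussian-Markov Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

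\begin{document}
\maketitle

\begin{abstract}
This paper determines the minimum rate for streaming a Gaussian-Markov source with zero delay when a burst of up to $B$ packets is erased at a time unknown to the encoder, and reconstruction must resume immediately after the burst. This is the lossy rate-recovery function of Etezadi, Khisti and Trott, whose bounds meet in the high-resolution limit. We find it for every burst length, correlation and distortion. It is a minimum over one scalar parameter and is attained by leaky prediction with binning. The same rate suffices for repeated bursts once the guard interval exceeds an explicit finite length. When recovery may be delayed, we prove a lower bound that is exact for a single erasure in an explicit range of distortions and asymptotically exact at high resolution.
\end{abstract}

\section{INTRODUCTION}

In this paper, we ask how much rate a zero-delay source code must spend to survive a burst of lost packets. At each time step, the encoder sees a new frame of a Gaussian-Markov source and sends one fixed-rate packet. The channel may erase up to $B$ consecutive packets, and there is no feedback. The decoder must reproduce each frame at once with mean-square error at most $D$, except during the burst and the $W$ steps after it. The least sufficient rate is the \emph{rate-recovery function} $R(B,W,D)$ \cite{EKT}. The difficulty is that every packet has two jobs. It may be the packet from which the decoder restarts, and it may be part of the history on which a later restart relies.

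Without erasures, sequential coding of Gaussian-Markov sources is well understood through the work of Viswanathan and Berger \cite{VB}, Tatikonda et al.\ \cite{TSM}, and Ma and Ishwar \cite{MI}. Khina et al.\ \cite{KKKH} treat packet drops that are acknowledged to the encoder. Without acknowledgments, Huang et al.\ \cite{HKW} optimize within a class of linear predictive schemes. Song et al.\ \cite{SCWL} find supporting hyperplanes of the rate region of a robust sequential coding problem. Their decoders hold either all packets or only the present one, so their model does not include a decoder that keeps the packets sent before a burst.

The burst model is due to Etezadi, Khisti and Trott \cite{EKT}. For Gaussian-Markov sources they study $W=0$, with one burst and with repeated bursts, and give upper and lower bounds that meet as $D\to0$. Etezadi, Khisti and Chen \cite{EKC} treat general $W$. They introduce a hybrid of truncated prediction and binning, prove a lower bound, and identify conditions under which the hybrid scheme is close to optimal. To our knowledge, the exact value at a fixed distortion has remained open, even for $B=1$ and $W=0$.

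Our scheme uses a process that resembles, and is named after, the \emph{observable Markov chain} used by Li and Kim \cite{LK}, following Tanaka et al.\ \cite{TEM}, for systems with partial observation and side information. They pool all information into one state estimate. This estimate is a Markov chain with independent Gaussian innovations, and a less informed terminal only needs to track it. We pool \emph{all packets}, erased or not. A burst then hides a few innovations of the chain, and one scalar describes the damage. In the converse, we compare the actual decoder with the pooled one and average over the burst position, so that each pooled posterior appears in a single functional.

The comparison of the two decoders uses Ozarow's noisy copy of the source \cite{Oz}, and the choice of its noise level is a saddle-point argument in the spirit of \cite{SCWL}. The resulting functional contains entropies with both signs. In place of the moment matching of \cite{LK}, we bound it with the single-crossing property of the minimum mean-square error (MMSE) \cite{GWSV}. Combining prediction with binning is the idea of \cite{EKC}. What is new here is the matching converse and the identification of the optimal predictors.

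Our results are the following.
\begin{itemize}
\item We determine $R(B,0,D)$ for all parameters. It lies strictly between the two bounds of \cite{EKT}. See Theorem \ref{thm:main} and Corollary \ref{cor:strict}.
\item We show that arbitrarily many bursts cost no more than one when the guard interval exceeds an explicit finite length. See Theorem \ref{thm:multi}.
\item For $W\ge1$ we prove a lower bound. For $B=1$, it is exact in an explicit range of $D$ and tight up to $O(D)$ as $D\to0$. See Theorem \ref{thm:delayed}. We do not determine the function in the remaining cases with $W\ge1$.
\end{itemize}

\textbf{Notations.} Random variables are boldface, and $\rc_S=(\rc_t)_{t\in S}$. Logarithms are natural. The indicator function of an interval is written $1_{(a,b)}$. For $\sigma\in[0,1)$ and $\theta\in[0,1]$, we put
\[
g_\sigma(\theta)=-\tfrac12\log(1-\theta\sigma).
\]

\section{Problem Model}

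We use the model of \cite{EKT}. Fix $\rho,D\in(0,1)$ and integers $B\ge1$ and $W\ge0$. Write
\[
\lambda=\rho^2,\qquad \delta=1-D,\qquad K=W+1,\qquad m=\frac{1-\lambda^B}{1-\lambda}.
\]
The frames take values in $\mathbb{R}^n$ and evolve as
\begin{equation}\label{eq:source}
\rx_t=\rho\,\rx_{t-1}+\rw_t,\qquad 1\le t\le T,
\end{equation}
where $\rx_0\sim\mathcal N(0,I)$ and the $\rw_t\sim\mathcal N(0,(1-\lambda)I)$ are independent. Both terminals know $\rx_0$. The system has three parts.
\begin{itemize}
\item \textbf{Encoder}: at time $t$, it sends a packet $\ra_t\in\{1,\dots,\lfloor e^{nR}\rfloor\}$ that is a function of $(\rx_0,\dots,\rx_t)$.
\item \textbf{Channel}: it erases nothing, or it erases the packets with indices $l-B'+1,\dots,l$ for some $l$ and some $1\le B'\le B$.
\item \textbf{Decoder}: at time $t$, it forms $\hat\rx_t$ from $\rx_0$ and the channel outputs up to time $t$.
\end{itemize}
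A time is \emph{required} unless it lies in the burst or in $\{l+1,\dots,l+W\}$. A rate $R$ is achievable for horizon $T$ if some sequence of codes satisfies
\[
\limsup_{n\to\infty}\frac1n\E\|\rx_t-\hat\rx_t\|^2\le D
\]
for every erasure pattern and every required time $t$. The infimum of the achievable rates is nondecreasing in $T$, and $R(B,W,D)$ is its limit as $T\to\infty$.

In the model with repeated bursts, any number of bursts of length at most $B$ may occur, with at least $L$ received packets between consecutive bursts. Every time at which a packet is received is required. We denote the minimum rate by $R^{(L)}(B,D)$. Clearly $R^{(L)}(B,D)\ge R(B,0,D)$.

\section{Observable Markov Chain}

In this section, all variables are scalar. They specify the test channel that a code applies to each of the $n$ coordinates. Fix $\sigma\in(0,1)$, which will be the variance of the pooled estimate, and set
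\[
\bar N=(1-\lambda)\sigma,\qquad r(\sigma)=\frac12\log\frac{1-\lambda\sigma}{1-\sigma}=g_\sigma(1)-g_\sigma(\lambda).
\]
Let $\rz_0,\rz_1,\dots$ be independent standard Gaussians, independent of the source. Define $\bar\rx_0=\sigma\rx_0+\sqrt{\sigma(1-\sigma)}\,\rz_0$ and
\begin{equation}\label{eq:chain}
\rnu_t=\frac{\sqrt{\bar N}}{1-\lambda\sigma}(\rx_t-\rho\bar\rx_{t-1})+e^{-r(\sigma)}\rz_t,\qquad
\bar\rx_t=\rho\bar\rx_{t-1}+\sqrt{\bar N}\,\rnu_t .
\end{equation}

\begin{prop}\label{prop:chain}
The $\rnu_t$ are independent standard Gaussians, independent of $\bar\rx_0$. The error $\rx_t-\bar\rx_t$ has variance $1-\sigma$ and is independent of $(\bar\rx_0,\rnu_1,\dots,\rnu_t)$.
\end{prop}
\begin{proof}
For $t=0$, this follows from $\Var(\bar\rx_0)=\Cov(\rx_0,\bar\rx_0)=\sigma$. Suppose it holds at $t-1$. Then $\rx_t-\rho\bar\rx_{t-1}$ is independent of $(\bar\rx_0,\rnu_1,\dots,\rnu_{t-1})$ and has variance $1-\lambda\sigma=\bar N+1-\sigma$. Hence $\rnu_t$ has variance $1$, and its covariance with $\rx_t-\rho\bar\rx_{t-1}$ is $\sqrt{\bar N}$. So $\rx_t-\bar\rx_t$ is uncorrelated with $\rnu_t$ and has variance $1-\sigma$.
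\end{proof}

We call the normalized estimate $\rxi_t=\bar\rx_t/\sqrt{\bar N}$ the \emph{observable Markov chain}. It satisfies $\rxi_t=\rho\rxi_{t-1}+\rnu_t$.

\begin{defn}[Linear Policy]\label{def:linear}
A linear policy with parameter $\sigma$ is a sequence with $\rc_0=\rxi_0$ in which $\rc_t-\rnu_t$ is a linear combination of $\rc_0,\dots,\rc_{t-1}$ for each $t\ge1$. We put $\rc_t=0$ for $t<0$ and regard all indices $t\le0$ as received.
\end{defn}

Under any linear policy, $(\rc_0,\dots,\rc_t)$ and $(\rxi_0,\rnu_1,\dots,\rnu_t)$ determine each other. By Proposition \ref{prop:chain}, every set $S$ of indices up to $t$ satisfies
\begin{equation}\label{eq:decomp}
\Var(\rx_t|\rc_S)=1-\sigma+\bar N\,\Var(\rxi_t|\rc_S).
\end{equation}
Thus all linear policies with the same $\sigma$ perform equally well without erasures. They differ in how well the decoder tracks $\rxi_t$ after a burst.

\section{Minimum Rate for Immediate Recovery}

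In this section, we take $W=0$ and state the minimum rate, first for one burst and then for repeated bursts.

\subsection{Single Burst}

For $0\le\alpha\le\rho\sqrt m$, define
\[
\Delta(\alpha)=\frac{(1-\lambda)(\rho\sqrt m-\alpha)^2}{1+\alpha^2},\qquad \gamma=\frac{\alpha}{\sqrt m},\qquad \beta=\rho-\gamma .
\]

\begin{thm}[Rate-Recovery Function]\label{thm:main}
For all $B\ge1$ and $\rho,D\in(0,1)$,
\begin{equation}\label{eq:main}
R(B,0,D)=\min_{\substack{0\le\alpha\le\rho\sqrt m\\ \Delta(\alpha)<D}}\ \frac12\log\left[(1+\alpha^2)\left(1+\frac{(1-\lambda)(1-D)}{D-\Delta(\alpha)}\right)\right].
\end{equation}
There is a minimizer with $0<\alpha<\rho\sqrt m$. The rate is attained by binning the linear policy
\begin{equation}\label{eq:leaky}
\rc_t=\rxi_t-\beta\rxi_{t-1}=\rnu_t+\gamma\rxi_{t-1},\qquad \sigma=\frac{1-D}{1-\Delta(\alpha)} .
\end{equation}
\end{thm}
\begin{proof}
See Section \ref{pf:main}.
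\end{proof}

The policy \eqref{eq:leaky} is leaky prediction: it predicts the chain with a coefficient $\beta<\rho$. The converse holds for all codes, including nonlinear and time-varying ones.

For comparison, the lower bound of \cite[Proposition 1]{EKT} can be written as $R^-=\frac12\log y$, where $y>\lambda$ solves
\begin{equation}\label{eq:EKT}
Dy=1-\lambda^{B+1}+\frac{\lambda^{B+1}(1-\lambda)}{y-\lambda}.
\end{equation}
The scheme of \cite{EKT} bins the output $\ru_t$ of a memoryless test channel, which adds white Gaussian noise to $\rx_t$. Its steady-state rate is $R^+=I(\rx_t;\ru_t\,|\,\ru_j,\,j<t-B)$, with the noise level chosen so that $\Var(\rx_t\,|\,\ru_t,\,\ru_j,\,j<t-B)=D$.

\begin{corollary}\label{cor:strict}
For all $B\ge1$ and $\rho,D\in(0,1)$, we have $R^-<R(B,0,D)<R^+$.
\end{corollary}
\begin{proof}
See Section \ref{pf:strict}.
\end{proof}

\subsection{Repeated Bursts}

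\begin{thm}[Finite Guard Interval]\label{thm:multi}
Let $\alpha>0$ be a minimizer in \eqref{eq:main}. If $L\ge B+2$ and
\begin{equation}\label{eq:guard}
(B+\gamma^{-1})(1+\alpha^2)\,\beta^{L-B-1}\le1,
\end{equation}
then $R^{(L)}(B,D)=R(B,0,D)$.
\end{thm}
\begin{proof}
See Section \ref{pf:multi}.
\end{proof}

\begin{remark}
Since $\beta<1$, condition \eqref{eq:guard} holds for all large $L$. As $D\to0$, the constraint $\Delta(\alpha)<D$ forces $\beta\to0$ and $\gamma\to\rho$. Hence, for small $D$, it holds for every $L\ge B+2$.
\end{remark}

\section{Delayed Recovery}\label{sec:delayed}

In this section, $W\ge0$ is arbitrary. The parameter $q\ge0$ below is the rate spent in excess of $r(\sigma)$. Let $\vartheta=\max\{\rho,e^{-q}\}$, $V_0=1$ and $b_0=\sqrt m$. For $1\le i\le K$, define
\begin{equation}\label{eq:profile}
\alpha_i=\vartheta^{K-i}\left(\frac{e^{2Kq}-1}{\sum_{j=0}^{K-1}\vartheta^{2j}}\right)^{1/2},\qquad
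V_i=V_{i-1}+\alpha_i^2,\qquad b_i=\rho b_{i-1}-\alpha_i .
\end{equation}
Then $V_K=e^{2Kq}$. If $\vartheta=e^{-q}$, then $\alpha_i^2=(e^{2q}-1)e^{2(i-1)q}$ and $V_i=e^{2iq}$ for all $i$. Each $\alpha_i$ increases continuously and strictly from $0$ to $\infty$ with $q$, so $b_K$ has a unique zero $\bar q>0$. For $q\in[0,\bar q]$, let
\begin{equation}\label{eq:sigmaq}
\kappa(q)=1-(1-\lambda)\frac{b_K^2}{V_K},\qquad \sigma(q)=\frac{\delta}{\kappa(q)} .
\end{equation}
The function $\kappa$ is positive and strictly increasing, and $\kappa(\bar q)=1$. Hence $\mathcal Q=\{q\in[0,\bar q]:\sigma(q)<1\}$ is an interval with endpoints $q_0<\bar q$. Define
\[
\Phi(q)=q+r(\sigma(q)),\qquad F(B,W,D)=\min_{q\in\mathcal Q}\Phi(q).
\]
The minimum exists because $r(\sigma)\to\infty$ as $\sigma\to1$. For $W=0$, the substitution $e^{2q}=1+\alpha^2$ shows that $F(B,0,D)$ is the right side of \eqref{eq:main}.

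\begin{thm}[Delayed Recovery]\label{thm:delayed}
The following hold for all $B\ge1$, $W\ge0$ and $\rho,D\in(0,1)$.
\begin{itemize}
\item[(a)] $R(B,W,D)\ge F(B,W,D)-\dfrac{D}{2(1-\lambda)(1-D)}$.
\item[(b)] If $D\ge(W+2B)(1-\lambda)/\lambda$, then $R(B,W,D)\ge F(B,W,D)$.
\item[(c)] $R(1,W,D)\le F(1,W,D)$.
\end{itemize}
In particular, $R(1,W,D)=F(1,W,D)$ when $D\ge(W+2)(1-\lambda)/\lambda$, and
\begin{equation}\label{eq:HR}
R(1,W,D)=\frac12\log\frac{1-\lambda}{D}+\bar q+o(1)\qquad\text{as }D\to0 .
\end{equation}
\end{thm}
\begin{proof}
See Section \ref{pf:delayed}.
\end{proof}

\begin{remark}
The high-resolution regime is also studied in \cite{EKC}. We claim no novelty for special cases of \eqref{eq:HR} that follow from the bounds there.
\end{remark}

\section{Numerical Examples}

The table below evaluates \eqref{eq:main} and the two earlier bounds for $\rho=0.9$. Rates are in bits.
\begin{center}
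\begin{tabular}{cc|ccc|c}
$B$ & $D$ & $R^-$ & $R(B,0,D)$ & $R^+$ & minimizer $\alpha$\\ \hline
1 & 0.2 & 0.561 & 0.590 & 0.595 & 0.38\\
1 & 0.5 & 0.162 & 0.168 & 0.174 & 0.09\\
2 & 0.2 & 0.695 & 0.730 & 0.733 & 0.57\\
2 & 0.5 & 0.204 & 0.219 & 0.226 & 0.18
\end{tabular}
\end{center}
At $D=0.2$, the new converse closes most of the gap between $R^-$ and $R^+$. At $D=0.5$, the converse and the optimized predictor each close a substantial part of it.

\section{Lemmas and Proofs}

\subsection{Lemmas}

The first lemma turns a linear policy into a code. It combines the likelihood encoder of \cite{SCP} with random binning.

\begin{lemma}\label{lem:coding}
Fix $T$, a family of erasure patterns, a linear policy and $q\ge0$. Suppose that, for each pattern, the received indices from $1$ to the last required time can be split into successive blocks so that each required time ends a block, and that the following hold.
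\begin{itemize}
\item[(i)] If $J$ is a block and $S$ is the set of received indices before it, then $\det\Cov(\rc_A|\rc_{J\setminus A},\rc_S)\le e^{2|A|q}$ for every nonempty $A\subseteq J$.
\item[(ii)] At each required time $t$, the variance of $\rx_t$ given the received $\rc_j$, $j\le t$, is at most $D$.
\end{itemize}
Then every $R>r(\sigma)+q$ is achievable.
\end{lemma}
\begin{proof}
Let $\rv_t=(\rx_t,\rc_0,\dots,\rc_{t-1})$. By \eqref{eq:chain}, $\rc_t$ is a linear function of $\rv_t$ plus fresh noise of variance $e^{-2r(\sigma)}$. Below, $I$ and $h$ refer to the scalar variables, and $p$ denotes their $n$-fold product densities. We first allow common randomness, so both terminals can form the vector $\rc_0$ from $\rx_0$.

\emph{Encoding.} Fix $\epsilon>0$. For each $t$, draw $N_t=\lceil e^{n(I(\rc_t;\rv_t)+\epsilon)}\rceil$ independent words from $p(c_t)$, and give each an independent uniform label in $\{1,\dots,\lfloor e^{nR}\rfloor\}$. The encoder forms $v_t$ from the frame and its earlier selections. It selects a word $c$ with probability proportional to $\ell(c)=p(c|v_t)/p(c)$ and sends its label.

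Compare this with an ideal step, in which the selected index is uniform, its word is drawn from $p(\cdot|v_t)$, and the other words are drawn as before. Given $v_t$, the ideal codebook has density $Z=N_t^{-1}\sum_c\ell(c)$ with respect to the actual one. Given also the codebook, the index has the same law in both steps.

Suppose the earlier steps are ideal, and discard from $Z$ the terms with $\ell(c)>e^{n(I(\rc_t;\rv_t)+\epsilon/2)}$. The discarded part has vanishing mean by the law of large numbers. The rest has variance at most $e^{-n\epsilon/2}$ given $v_t$. Hence $\E|Z-1|\to0$. Replacing the $T$ steps one at a time, we see that the actual and ideal systems are at vanishing total variation distance. In the ideal system, the frames and the selected words are $n$ independent copies of the scalar variables, and the other words are independent of them.

\emph{Decoding.} Let $I_A=\sum_{t\in A}h(\rc_t)-h(\rc_A|\rc_{J\setminus A},\rc_S)$. At the end of a block $J$, the decoder looks for a unique tuple of words with the received labels such that
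\[
\frac{p(c_A|c_{J\setminus A},c_S)}{\prod_{t\in A}p(c_t)}\ge e^{n(I_A-\epsilon)}\quad\text{for all nonempty }A\subseteq J .
\]
Consider this test in the ideal system, with the true words $c_S$. The true tuple passes with probability tending to one. A tuple that is wrong exactly on $A$ passes with probability at most $e^{-n(I_A-\epsilon)}$, by Markov's inequality. The expected number of such tuples that pass and have the right labels therefore has exponent at most
\[
\sum_{t\in A}I(\rc_t;\rv_t)-I_A-|A|R+(|A|+1)\epsilon\le|A|\,(r(\sigma)+q-R)+(|A|+1)\epsilon ,
\]
where we used (i). This is negative for small $\epsilon$. So all blocks are decoded correctly with probability tending to one, in both systems.

\emph{Distortion.} The decoder applies the linear MMSE estimator and projects the result onto the ball of radius $2\sqrt n$. By (ii), the positive part of $\frac1n\|\rx_t-\hat\rx_t\|^2-D$ tends to zero in probability. It is bounded by the uniformly integrable variable $\frac2n\|\rx_t\|^2+8$, so it tends to zero in mean. Summing over the finitely many patterns and times, we can fix the common randomness so that all constraints hold.
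\end{proof}

The next two lemmas give the Gaussian comparison. Let $\rx\sim\mathcal N(0,I_n)$, and let $\ru$ be any random element with $I(\ru;\rx)<\infty$. With an independent $\rz\sim\mathcal N(0,I_n)$, define the \emph{profile} of $(\ru,\rx)$ as
\[
\psi(\theta)=\frac1n I\big(\ru;\sqrt\theta\,\rx+\sqrt{1-\theta}\,\rz\big),\qquad 0\le\theta\le1 .
\]
If $\ru$ observes $\rx$ in white Gaussian noise with MMSE $1-\sigma$ per coordinate, then $\psi=g_\sigma$. The following lemma is a form of the single-crossing property \cite{GWSV}.

\begin{lemma}\label{lem:profile}
There is a nondecreasing function $s:[0,1)\to[0,1)$ with $s(0)=1-\frac1n\E\|\rx-\E[\rx|\ru]\|^2$ such that
\[
\psi(\theta)=\int_0^\theta\frac{s(u)}{2(1-u\,s(u))}\,du,\qquad 0\le\theta\le1 .
\]
\end{lemma}
\begin{proof}
Let $\ry_\eta=\sqrt\eta\,\rx+\rz$ and $M(\eta)=\frac1n\E\|\rx-\E[\rx|\ru,\ry_\eta]\|^2$. The I-MMSE identity \cite{GSV} states that, for an input with finite second moment, $I(\rx;\ry_\eta)$ is half the integral of the MMSE over $[0,\eta]$. Applying it conditionally on $\ru$, with $\eta=\theta/(1-\theta)$, gives
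\begin{equation}\label{eq:immse}
\psi(\theta)=\frac12\int_0^\eta\Big(\frac1{1+\eta'}-M(\eta')\Big)d\eta' .
\end{equation}
We have $M(\eta)\le1/(1+\eta)$. Also $M(\eta)>0$, since $I(\ru;\rx)<\infty$ implies that $\rx$ has a conditional density. So we can define $s(\theta)\in[0,1)$ by
\[
\frac1{M(\eta)}-\eta=\frac1{1-s(\theta)} .
\]
For $\eta'>\eta$, observing $\ry_{\eta'}$ is equivalent to observing $\ry_\eta$ together with a second observation that has independent noise and signal-to-noise ratio $\eta'-\eta$. Correcting $\E[\rx|\ru,\ry_\eta]$ linearly with the second observation gives $1/M(\eta')\ge1/M(\eta)+\eta'-\eta$. Hence $s$ is nondecreasing.

A change of variables in \eqref{eq:immse} gives the formula for $\theta<1$. It extends to $\theta=1$ because $\psi(\theta)\to\psi(1)$, by data processing and lower semicontinuity of mutual information.
\end{proof}

\begin{lemma}\label{lem:compare}
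Let $\theta_*\in(0,1)$, and let $\omega$ be a step function with $\omega\le0$ on $(0,\theta_*)$ and $\omega\ge0$ on $(\theta_*,1)$. Put $\Psi_\omega(\sigma)=\int_0^1\omega\,dg_\sigma$.
\begin{itemize}
\item[(a)] Every profile satisfies $\int_0^1\omega\,d\psi\ge\Psi_\omega(s(\theta_*))$.
\item[(b)] The function $(1-\theta_*\sigma)^2\Psi_\omega'(\sigma)$ is nondecreasing on $[0,1)$. In particular, every zero of $\Psi_\omega'$ is a global minimizer of $\Psi_\omega$.
\end{itemize}
\end{lemma}
\begin{proof}
The map $s\mapsto s/(1-\theta s)$ is increasing. By Lemma \ref{lem:profile}, $\psi'-g_{s(\theta_*)}'$ is therefore nonpositive before $\theta_*$ and nonnegative after it. Its product with $\omega$ is nonnegative, which proves (a). For (b), write
\[
(1-\theta_*\sigma)^2\Psi_\omega'(\sigma)=\frac12\int_0^1\omega(\theta)\Big(\frac{1-\theta_*\sigma}{1-\theta\sigma}\Big)^2d\theta .
\]
The ratio decreases in $\sigma$ when $\theta<\theta_*$ and increases in $\sigma$ when $\theta>\theta_*$.
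\end{proof}

\subsection{A Lower Bound for Every $W$}\label{pf:converse}

We first choose the noise levels and weights. For $q\in(q_0,\bar q)$, the numbers $\alpha_i$ and $b_i$ in \eqref{eq:profile} are positive. With $\sigma=\sigma(q)$ and $\bar N=(1-\lambda)\sigma$, define
\begin{equation}\label{eq:tau}
\sigma_i=\sigma-\bar N\frac{b_i^2}{V_i}\quad(0\le i\le K),\qquad
\tau_i=\sigma+\bar N\frac{b_i}{\alpha_i}=\lambda\sigma+\bar N\frac{\rho b_{i-1}}{\alpha_i}\quad(1\le i\le K),
\end{equation}
and let $\theta_i=1/\tau_i$. Since $b_i$ decreases and $\alpha_i$ increases with $i$, we have $\lambda^B\sigma=\sigma_0\le\dots\le\sigma_K=\delta$ and $\theta_1\le\dots\le\theta_K$.

The quantity $\tau_K$ is continuous and strictly decreasing in $q$, and it tends to $\delta<1$ as $q\to\bar q$. As $q\downarrow q_0$, there are two cases:
\begin{equation}\label{eq:cases}
q_0=0\ \text{ and }\ \tau_K\to\infty,\qquad\text{or}\qquad q_0>0,\ \ \sigma\to1\ \text{ and }\ \lim\tau_K>1 .
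\end{equation}
So there is a unique $q_1\in(q_0,\bar q)$ with $\tau_K=1$. From now on, $q\in(q_0,q_1]$, so that all $\theta_i\in(0,1]$.

By \eqref{eq:tau} and $\alpha_i=\vartheta\alpha_{i+1}$,
\[
\tau_{i+1}-\lambda\tau_i=\bar N\rho\,b_i(\vartheta-\rho)/\alpha_i\ge0 .
\]
Hence $\lambda\theta_{i+1}\le\theta_i$. Define positive weights $\mu_1,\dots,\mu_K$ with sum $1$ by
\begin{equation}\label{eq:mu}
\frac{\mu_{i+1}}{\mu_i}=\frac{\tau_{i+1}/\lambda-\sigma_i}{\tau_i-\sigma_i}\ge1 .
\end{equation}
All weights equal $1/K$ when $\vartheta=\rho$. Finally, set
\begin{align*}
\omega&=1_{(\lambda,1)}-\sum_{i=1}^K\mu_i1_{(\lambda\theta_i,\theta_i)}-\mu_11_{(0,\lambda^{B+1}\theta_1)},\\
\omega_i&=\mu_i1_{(0,\theta_i)}-\mu_{i+1}1_{(0,\lambda\theta_{i+1})},\qquad 1\le i<K .
\end{align*}
Lemma \ref{lem:compare} applies to $\omega$ with $\theta_*=\lambda$ and to $\omega_i$ with $\theta_*=\lambda\theta_{i+1}$. Equation \eqref{eq:mu} says that $\Psi_{\omega_i}'(\sigma_i)=0$.

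\begin{lemma}\label{lem:lower}
For every $q\in(q_0,q_1]$,
\[
R(B,W,D)\ge\Phi(q)-\Big[\Psi_\omega(\sigma)-\inf_{\delta\le\sigma'<1}\Psi_\omega(\sigma')\Big].
\]
\end{lemma}
\begin{proof}
Let $R>R(B,W,D)$ and $0<\epsilon<\delta$. For any horizon $T$, there is a code of rate $R$ whose required distortions are at most $D+\epsilon$.

\emph{Profiles.} Let $\I_t=(\rx_0,\ra_1,\dots,\ra_t)$ be the pooled information. For $t\ge1$, let $\psi_t$ be the profile of $(\I_t,\rx_t)$. Since $I(\I_t;\rx_t)\le I(\rx_{t-1};\rx_t)+nR$, we have
\begin{equation}\label{eq:bounded}
0\le\psi_t\le R-\tfrac12\log(1-\lambda).
\end{equation}
We will use the following consequence of \eqref{eq:source}. If $\ru$ is a function of $(\rx_0,\dots,\rx_t)$ and $(\ru,\rx_t)$ has profile $\psi$, then $(\ru,\rx_{t+1})$ has profile $\theta\mapsto\psi(\lambda\theta)$.

Consider a burst of length $B$ that ends at $l\in\{B+1,\dots,T-K\}$. At time $l+i$, the decoder holds $\mathcal S_i=(\I_{l-B},\ra_{l+1},\dots,\ra_{l+i})$. Let $\chi_i$ be the profile of $(\mathcal S_i,\rx_{l+i})$. In particular, $\chi_0(\theta)=\psi_{l-B}(\lambda^B\theta)$.

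\emph{One packet.} Let $1\le i\le K$, $t=l+i$ and $\ry=\sqrt{\theta_i}\,\rx_t+\sqrt{1-\theta_i}\,\rz$, with $\rz$ independent of everything else. Since $\mathcal S_{i-1}$ is part of $\I_{t-1}$,
\begin{align*}
nR&\ge H(\ra_t|\mathcal S_{i-1})\\
&\ge I(\ra_t;\ry|\mathcal S_{i-1})+H(\ra_t|\I_{t-1},\ry)\\
&\ge I(\ra_t;\ry|\mathcal S_{i-1})+I(\ra_t;\rx_t|\I_{t-1},\ry)\\
&=I(\ra_t;\ry|\mathcal S_{i-1})+I(\ra_t;\rx_t|\I_{t-1})-I(\ra_t;\ry|\I_{t-1}).
\end{align*}
In terms of profiles, this reads
\begin{equation}\label{eq:step}
R\ge\big[\chi_i(\theta_i)-\chi_{i-1}(\lambda\theta_i)\big]+\big[\psi_t(1)-\psi_{t-1}(\lambda)\big]-\big[\psi_t(\theta_i)-\psi_{t-1}(\lambda\theta_i)\big].
\end{equation}

\emph{Averaging.} Multiply \eqref{eq:step} by $\mu_i$, sum over $i$, and average over $l$. In this average, replacing each $\psi_{l+j}$, $-B\le j\le K$, by $\psi_l$ changes only boundary terms. By \eqref{eq:bounded}, the change is $O(1/T)$, uniformly in $n$ and in the code. Hence $R+O(1/T)$ is at least the average over $l$ of
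\begin{equation}\label{eq:grouped}
\int_0^1\omega\,d\psi_l+\sum_{i=1}^{K-1}\int_0^1\omega_i\,d\chi_i+\mu_K\chi_K(\theta_K).
\end{equation}

\emph{Gaussian comparison.} The distortion constraints give $s(0)\ge\delta-\epsilon$ for both $\psi_l$ and $\chi_K$. By Lemma \ref{lem:compare}(a), the first term of \eqref{eq:grouped} is at least $\inf_{\sigma'\ge\delta-\epsilon}\Psi_\omega(\sigma')$. By Lemma \ref{lem:compare}(a) and (b), the $i$th summand is at least $\Psi_{\omega_i}(\sigma_i)$. By Lemma \ref{lem:profile}, $\chi_K\ge g_{\delta-\epsilon}$. Letting $T\to\infty$ and $\epsilon\to0$, we obtain
\begin{equation}\label{eq:dual}
R\ge\inf_{\delta\le\sigma'<1}\Psi_\omega(\sigma')+\sum_{i=1}^{K-1}\Psi_{\omega_i}(\sigma_i)+\mu_Kg_{\sigma_K}(\theta_K).
\end{equation}

\emph{Evaluation.} It remains to show that the right side of \eqref{eq:dual} equals $\Phi(q)$ when the infimum is replaced by $\Psi_\omega(\sigma)$. After this replacement, it is the $\mu$-weighted sum of the right sides of \eqref{eq:step} with $\psi_t=g_\sigma$ and $\chi_i=g_{\sigma_i}$. Here we use $g_{\sigma_0}(\theta)=g_\sigma(\lambda^B\theta)$. The $i$th right side is
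\[
r(\sigma)+\frac12\log\left(\frac{\tau_i-\lambda\sigma_{i-1}}{\tau_i-\lambda\sigma}\cdot\frac{\tau_i-\sigma}{\tau_i-\sigma_i}\right).
\]
By \eqref{eq:tau},
\[
\frac{\tau_i-\lambda\sigma_{i-1}}{\tau_i-\lambda\sigma}=\frac{V_{i-1}+\rho b_{i-1}\alpha_i}{V_{i-1}},\qquad
\frac{\tau_i-\sigma_i}{\tau_i-\sigma}=\frac{V_i+b_i\alpha_i}{V_i}.
\]
The two numerators on the right are equal by \eqref{eq:profile}. So the weighted sum is $r(\sigma)+\frac12\sum_i\mu_i\log(V_i/V_{i-1})$. If $\vartheta=e^{-q}$, every ratio $V_i/V_{i-1}$ equals $e^{2q}$. If $\vartheta=\rho$, the weights are equal and the sum telescopes. In both cases the result is $r(\sigma)+q$.
\end{proof}

We now choose $q$ so that the bracket in Lemma \ref{lem:lower} vanishes. Let
\[
\varphi(\theta)=\frac{\theta}{1-\theta\sigma},\qquad
f(\theta)=\varphi(\theta)-\varphi(\lambda\theta)=\frac{(1-\lambda)\theta}{(1-\theta\sigma)(1-\lambda\theta\sigma)},
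\]
and define
\begin{equation}\label{eq:G}
G(q)=2\Psi_\omega'(\sigma)=f(1)-\sum_{i=1}^K\mu_if(\theta_i)-\mu_1\varphi(\lambda^{B+1}\theta_1).
\end{equation}

\begin{lemma}\label{lem:saddle}
If $G(q_1)\le0$, then $R(B,W,D)\ge\Phi(q^*)\ge F(B,W,D)$ for some $q^*\in(q_0,q_1]$.
\end{lemma}
\begin{proof}
The function $G$ is continuous on $(q_0,q_1]$. In the first case of \eqref{eq:cases}, the subtracted terms in \eqref{eq:G} tend to zero, while $f(1)\ge1-\lambda$. In the second case, they stay bounded, while $f(1)\to\infty$. So $G>0$ near $q_0$, and $G$ has a zero $q^*\in(q_0,q_1]$. By Lemma \ref{lem:compare}(b), the bracket in Lemma \ref{lem:lower} vanishes at $q^*$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{pf:main}

\emph{Converse.} Here $K=1$ and $\mu_1=1$. At $q_1$ we have $\theta_1=1$, so $G(q_1)=-\varphi(\lambda^{B+1})<0$. Lemma \ref{lem:saddle} gives $R(B,0,D)\ge\Phi(q^*)\ge F(B,0,D)$.

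\emph{Achievability.} Take any feasible $\alpha$ in \eqref{eq:main}, let $e^{2q}=1+\alpha^2$, and use the policy \eqref{eq:leaky}. Let $\Pi_t$ be the variance of $\rxi_t$ given the received $\rc_j$, $j\le t$. Then $\Pi_t=0$ before the burst. If $t$ is erased, then $\Pi_t=\lambda\Pi_{t-1}+1$. If $t$ is received, then $\rc_t$ has variance $1+\gamma^2\Pi_{t-1}$ given the earlier received variables, and $\rxi_t=\rc_t+\beta\rxi_{t-1}$ gives
\[
\Pi_t=\frac{\beta^2\Pi_{t-1}}{1+\gamma^2\Pi_{t-1}}\le\Pi_{t-1}.
\]
Hence $\Pi_t\le1+\lambda+\dots+\lambda^{B-1}=m$ at all times. At every received time $t$, it follows that
\begin{equation}\label{eq:two}
\Var(\rc_t\,|\,\text{received }\rc_j,\ j<t)\le1+\gamma^2m=e^{2q},\qquad \Pi_t\le\beta^2m\,e^{-2q}.
\end{equation}
By \eqref{eq:decomp}, the distortion is at most $1-\sigma+\sigma\Delta(\alpha)=D$. Lemma \ref{lem:coding}, with blocks of size one, gives $R(B,0,D)\le\Phi(q)$.

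Thus $R(B,0,D)=F(B,0,D)$, and $q^*$ is a minimizer. Since $0<q^*<\bar q$, the corresponding $\alpha$ lies in $(0,\rho\sqrt m)$.

\subsection{Proof of Corollary \ref{cor:strict}}\label{pf:strict}

Use the optimal policy with $q^*>0$, and let $y=e^{2\Phi(q^*)}$. Then $y>e^{2r(\sigma)}=\lambda+(1-\lambda)/(1-\sigma)$, so $1-\sigma>(1-\lambda)/(y-\lambda)$. With $S=\{0,\dots,t-B-1\}$, we also have
\[
\Phi(q^*)=h(\rc_t|\rc_S)-h(\rc_t|\rx_t,\rc_0,\dots,\rc_{t-1})\ge I(\rx_t;\rc_t|\rc_S)\ge\frac12\log\frac{1-\lambda^{B+1}\sigma}{D}.
\]
Together, these show that the left side of \eqref{eq:EKT} strictly exceeds the right side. The difference of the two sides is increasing in $y$, so $R(B,0,D)>R^-$.

For the memoryless test channel, let $\sigma$ be the variance of the steady-state Kalman estimate $\bar\rx_t$. This estimate satisfies \eqref{eq:chain} with $\ru_t-\rho\bar\rx_{t-1}=(1-\lambda\sigma)\rnu_t/\sqrt{\bar N}$. Thus $\ru_t$ is a multiple of $\rnu_t+\gamma\rxi_{t-1}$ with $\gamma=\rho\bar N/(1-\lambda\sigma)$. Right after a burst of length $B$, both bounds in \eqref{eq:two} are equalities. Hence $\sigma=\sigma(q)$ and $R^+=\Phi(q)$, where $\alpha_1=\gamma\sqrt m$. By \eqref{eq:tau}, $\tau_1=1$, so $q=q_1$. Differentiating $\Phi$ gives
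\[
\Phi'(q)=1-\frac{(1-\lambda)\bar Nb_1(V_1+\alpha_1b_1)}{\alpha_1V_1\kappa\,(1-\sigma)(1-\lambda\sigma)} .
\]
At $q_1$, we have $\bar Nb_1=\alpha_1(1-\sigma)$ and $\bar N\rho\sqrt m=\alpha_1(1-\lambda\sigma)$. Substitution yields
\[
\Phi'(q_1)=\frac{\lambda^{B+1}(1-\sigma)}{V_1\kappa\,(1-\lambda\sigma)}>0 .
\]
Since $q_1$ is interior to $\mathcal Q$, it is not a minimizer.

\subsection{Proof of Theorem \ref{thm:multi}}\label{pf:multi}

Keep $\sigma$ and $q$ as in Section \ref{pf:main}. We truncate the predictor, as in \cite{EKC}, and use the linear policy $\rc_t=\rxi_t-\sum_{j=1}^{L-1}\beta^j\rc_{t-j}$. It satisfies
\begin{equation}\label{eq:trunc}
\rxi_t=\sum_{j=0}^{L-1}\beta^j\rc_{t-j},\qquad \rc_t=\rnu_t+\gamma\rxi_{t-1}+\beta^L\rc_{t-L}.
\end{equation}
By Lemma \ref{lem:coding}, it suffices to verify \eqref{eq:two} at every received time $t$.

If $t-L,\dots,t-1$ are all received, then by \eqref{eq:trunc} the variance in \eqref{eq:two} is $1$ and $\Pi_t=0$. Otherwise, let $p+1,\dots,l$ be the latest burst, so that $l<t\le l+L$. The indices $p-L+1,\dots,p$ are received, and hence $\rxi_p$ is known.

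Suppose $t\le p+L$. Then $\rc_{i-L}$ is known for $p<i\le t$, so receiving $\rc_i$ is equivalent to receiving $\rnu_i+\gamma\rxi_{i-1}$. The recursion of Section \ref{pf:main}, started at time $p$, gives \eqref{eq:two}.

Suppose $p+L<t\le l+L$. By \eqref{eq:trunc}, each $\rc_i$ in the latest burst has conditional standard deviation at most $\sqrt{1+\gamma^2m}=e^q$. These are the only unknown terms in the expansions of $\rxi_{t-1}$ and $\rxi_t$, and their coefficients are at most $\beta^{L-B}$. By \eqref{eq:guard},
\[
\sqrt{\Pi_t}\le B\beta^{L-B}e^q\le\beta e^{-q}.
\]
Likewise, $\gamma\rxi_{t-1}+\beta^L\rc_{t-L}$ has conditional standard deviation at most $(\gamma B+1)\beta^{L-B}e^q\le\gamma$. Since $m\ge1$ and $\rnu_t$ is independent of $\rc_0,\dots,\rc_{t-1}$, both bounds in \eqref{eq:two} follow.

\subsection{Proof of Theorem \ref{thm:delayed}}\label{pf:delayed}

In parts (a) and (b), all quantities are evaluated at $q_1$, and $P=1-\sigma$. Since $\tau_K=1$ and $\sigma_K=\delta$,
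\begin{equation}\label{eq:P}
P=\bar Nb_K/\alpha_K,\qquad D=P+\bar Nb_K^2/V_K .
\end{equation}

\emph{Proof of (a).} By Lemma \ref{lem:saddle}, we may assume $G(q_1)>0$. Then $\Psi_\omega$ is increasing on $[\sigma,1)$, by Lemma \ref{lem:compare}(b). Also, $\Psi_\omega-r$ is nonincreasing, because $\omega\le1_{(\lambda,1)}$. So the bracket in Lemma \ref{lem:lower} is at most
\[
r(\sigma)-r(\delta)\le\frac12\log\frac DP\le\frac{D-P}{2P}=\frac{P\alpha_K^2}{2\bar NV_K}\le\frac{D}{2(1-\lambda)(1-D)} .
\]
The equality uses \eqref{eq:P}. The last step uses $P\le D$, $\alpha_K^2\le V_K$ and $\sigma\ge\delta$.

\emph{Proof of (b).} Since $\theta_K=1$, we can regroup \eqref{eq:G} as
\[
G(q_1)=f(1)-\mu_K\varphi(1)-2\sum_{i=1}^{K-1}\Psi_{\omega_i}'(\sigma)+\mu_1\sum_{j=1}^Bf(\lambda^j\theta_1).
\]
Each $\Psi_{\omega_i}'(\sigma)$ is nonnegative, by Lemma \ref{lem:compare}(b) and $\sigma\ge\sigma_i$. Moreover, $f$ is increasing and $\mu_1\le1/K\le\mu_K$. Therefore
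\[
K\,G(q_1)\le(K+B)f(1)-\varphi(1)=\frac{(W+B)(1-\lambda)-\lambda P}{(1-\sigma)(1-\lambda\sigma)} .
\]
By \eqref{eq:P} and $b_K^2\le m\le B$, we have $P\ge D-B(1-\lambda)\ge(W+B)(1-\lambda)/\lambda$. So $G(q_1)\le0$, and Lemma \ref{lem:saddle} applies.

\emph{Proof of (c).} Here $b_0=1$. Take $q\in\mathcal Q$, $\sigma=\sigma(q)$, and the linear policy
\[
\rc_t=\rnu_t+\sum_{j=1}^K\alpha_j\rc_{t-j}.
\]
Before the erasure, $\rxi_t$ is known and each $\rc_t$ has conditional variance $1$.

Suppose packet $l$ is erased, and condition on $\rc_0,\dots,\rc_{l-1}$. Then $\rc_l$ is $\rnu_l$ plus a known term. So receiving $\rc_{l+i}$, for $i=1,\dots,K$ in turn, is equivalent to receiving $\rnu_{l+i}+\alpha_i\rnu_l$. By induction, $\rxi_{l+i}$ is $b_i\rnu_l$ plus a known term, and $\rnu_l$ has conditional variance $1/V_i$ at time $l+i$. By \eqref{eq:decomp}, the distortion at time $l+K$ is $1-\sigma+\bar Nb_K^2/V_K=D$. Each later $\rc_t$ has conditional variance $1$ and reveals $\rnu_t$, so the distortion stays at most $D$.

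We apply Lemma \ref{lem:coding} with the block $J=\{l+1,\dots,l+K\}$ and all other blocks of size one. If $l+K>T$, no time after $l$ is required. Only condition (i) for $J$ remains to be checked. The conditional variance of $\rc_{l+i}$ given the earlier received variables is $1+\alpha_i^2/V_{i-1}=V_i/V_{i-1}$. Since $l$ was arbitrary,
\begin{equation}\label{eq:run}
\det\Cov(\rc_{j+1},\dots,\rc_{j+p}\,|\,\rc_0,\dots,\rc_{j-1})=V_p\qquad(j\ge1,\ 1\le p\le K).
\end{equation}
We also have $V_p\ge e^{2pq}$. Indeed,
\[
V_p-1=(e^{2Kq}-1)\frac{\sum_{i=1}^p\vartheta^{-2i}}{\sum_{i=1}^K\vartheta^{-2i}},
\]
the fraction is nondecreasing in $\vartheta$, and the value at $\vartheta=e^{-q}$ is $e^{2pq}-1$.

Let $S=\{0,\dots,l-1\}$, and split $J\setminus A$ into maximal runs of consecutive indices. For a run starting at $j+1$, the set $S$ and all earlier runs lie in $\{0,\dots,j-1\}$. Conditioning on more variables reduces the covariance, so the chain rule and \eqref{eq:run} give $\det\Cov(\rc_{J\setminus A}|\rc_S)\ge e^{2(K-|A|)q}$. Since $\det\Cov(\rc_J|\rc_S)=e^{2Kq}$, condition (i) follows. This proves (c).

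Finally, $q_0+r(\delta)\le F\le\bar q+r(\delta)$. As $D\to0$, we have $q_0\to\bar q$ and $r(\delta)=\frac12\log\frac{1-\lambda}D+o(1)$. So (a) and (c) give \eqref{eq:HR}.

\section{Conclusion}

We have determined the rate-recovery function of a Gaussian-Markov source under immediate recovery, for every burst length, correlation and distortion. An optimal code applies leaky prediction to the observable Markov chain and bins the result. After truncation, it also withstands repeated bursts at no extra rate when the guard interval satisfies \eqref{eq:guard}. For delayed recovery from one erasure, the same method gives the exact rate in an explicit range of distortions and in the high-resolution limit.

Three cases remain open. For $B=1$ and $W\ge1$, the converse leaves a gap when $G(q_1)>0$, where even a noiseless copy of the frame does not make the bound tight. For $B\ge2$ and $W\ge1$, we do not know a code that meets the lower bound. Repeated bursts with guard intervals shorter than those of Theorem \ref{thm:multi} are also not covered.

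\end{document}
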